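\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\cost}{\mathsf{cost}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\name}{\textsc{MinimaxLottery}}
\newcommand{\inv}{\textsc{InverseDistance}}
\newcommand{\veto}{\textsc{PluralityVeto}}
\newcommand{\range}{\textsc{RangeVoting}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{result}{Contribution}

\title{\name: Optimal Metric Distortion 2\\ for Voters Who Compare Lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In metric voting, voters and candidates are points of an unknown metric space. The distortion of a rule is the worst-case ratio between the voters' expected total distance to the winner and their total distance to the best candidate. The optimal deterministic distortion is 3. Randomized rules were conjectured to achieve 2, but for ranked ballots the optimum is now known to lie between 2.1126 and 2.1248.

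We show that 2 is the exact answer once voters can state preferences over what a randomized rule actually outputs, namely lotteries. Such preferences reveal neither the scale nor the zero point of any voter's costs. Nevertheless, a polynomial-time rule achieves distortion 2 in every metric space, for any number of voters and candidates, and no rule does better. The proof takes about a page. A ranking followed by $O(\log(1/\epsilon))$ yes/no questions per candidate suffices for distortion $2+\epsilon$.

We also determine the best possible price of anarchy in metric voting. For three or more voters, we give a mechanism in which an equilibrium always exists and every Nash equilibrium, pure or mixed, has distortion at most 2. This is again optimal, and it is strictly better than any ranked rule can guarantee with sincere voters. We do not close the gap for ranked ballots.
\end{abstract}

\section{Introduction}

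Communities have long settled hard choices by lot. Athens filled most of its offices this way, and Venice alternated rounds of voting with rounds of drawing to choose its Doge. A lottery can split the difference between two equally large camps, which no single winner can do. It is natural to ask how much randomness improves a collective decision, and what voters must be asked in order to obtain the improvement.

The metric distortion framework of Anshelevich et al.~\cite{ABEPS} makes this question precise. Voters and candidates lie in a common metric space, and a voter's cost for a candidate is her distance from him.\footnote{As in \cite{KK}, a voter is ``she'' and a candidate is ``he.''} A voting rule sees only the ballots and tries to minimize the total cost. Its worst-case approximation ratio is its \emph{distortion}.

For deterministic rules, the answer is known. No rule beats 3 \cite{ABEPS}, Gkatzelis, Halpern, and Shah \cite{GHS} attained this bound, and Kizilkaya and Kempe \cite{KK} attained it with the much simpler rule \veto. For randomized rules, an election with two candidates gives a lower bound of 2 \cite{AP,FFG}, which Goel, Krishnaswamy, and Munagala \cite{GKM} conjectured to be tight. For ranked ballots, the conjecture is false \cite{CR,PS}: Charikar and Ramakrishnan \cite{CR} proved a lower bound of 2.1126. The upper bound fell from 3 to 2.753 \cite{CRWW}, to 2.5 \cite{Frank,Ye}, and to about 2.136 \cite{Shah}. The best current bound is 2.1248, due to Cai et al.~\cite{Cai}, and its proof uses computer verification.

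There is a mismatch in this line of work. A deterministic rule outputs a candidate, and the ballots say how voters order the candidates. A randomized rule outputs a lottery, but the ballots do not say how voters order the lotteries. The lower bound of \cite{CR} exploits this: it uses several metrics that induce the same ranking for a voter, yet disagree about which lotteries she prefers.

\bigskip

Our main result is that this mismatch is the only obstacle to distortion 2.

\bigskip

A \emph{lottery ballot} records how a voter orders lotteries. Concretely, for each candidate, she states the odds at which she would trade him for a gamble between her best and worst candidates. This is still only an ordering of possible outcomes. It does not say how far she is from any candidate, how much she cares about the election, or how her stakes compare with anyone else's.

\begin{result}
With lottery ballots, the optimal metric distortion of randomized voting rules is exactly 2. It is achieved by a polynomial-time rule, which we call \name.
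\end{result}

By the minimax theorem, it is enough to respond well to a known mixture of metrics. We respond by choosing the optimal candidate of one of these metrics, with probability inversely proportional to his average distance from all of the optimal candidates, and weighted by the radius of his metric. The analysis then handles one voter at a time (Section~\ref{sec:main}). In Section~\ref{sec:range}, we observe that lottery ballots also give a very short route to the optimal deterministic distortion of 3.

Voters need not report exact odds. In Section~\ref{sec:finite}, we use \veto{} to draw up a shortlist on which coarse answers are enough.

\begin{result}
Distortion $2+\epsilon$ can be achieved by asking each voter for her ranking, followed by $O(\log(1/\epsilon))$ yes/no questions per candidate.
\end{result}

Finally, we consider incentives. Kizilkaya and Kempe \cite{KK} closed their paper by asking how far strategic play degrades the distortion of their rule. We answer the corresponding design question: what is the smallest distortion that any mechanism can guarantee in all of its equilibria? A strategic voter's behavior depends on exactly the information in her lottery ballot, so our first result is the relevant benchmark. In Section~\ref{sec:strategic}, we show that it can be met without any loss.

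\begin{result}
For $n\ge3$ voters, there is a mechanism that always has a Nash equilibrium, and in which every Nash equilibrium has distortion at most 2. No mechanism has a smaller worst-case guarantee.
\end{result}

Thus, well-informed strategic voters can reach strictly better outcomes than any ranked rule guarantees with sincere voters. To our knowledge, no upper bound below 2.1248 was known either for lottery ballots or in equilibrium. Our upper bounds all use more than sincere rankings, so the optimal distortion of ranked rules remains open.

\paragraph{Other Related Work}
Lottery ballots are normalized von Neumann--Morgenstern preferences. Their aggregation has been studied axiomatically as relative utilitarianism \cite{DM}. Within the metric framework, Abramowitz, Anshelevich, and Zhu \cite{AAZ} and Anshelevich et al.~\cite{AFJV} let voters report information about \emph{ratios} of distances. Ratios depend on the zero point of a voter's costs, which no choice between outcomes can reveal.

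Computing a lottery by linear programming over all consistent metrics goes back to \cite{GKM}. Reversing the order of play with the minimax theorem is also the basis of the stable lotteries used in \cite{CRTW,Shah,Cai}. For two candidates, our response to a mixture of metrics takes the form of the \textsc{ProportionalToSquares} rule analyzed in \cite{AP}. Our new ingredients are the inverse-distance response for arbitrary elections and its analysis.

Feldman, Fiat, and Golomb \cite{FFG} showed that truthful mechanisms have distortion $3-o(1)$ in high dimensions, so dominant strategies cannot replace Nash equilibrium in our third result. Our mechanism is an adaptation of Maskin's \cite{Maskin}. The idea that lotteries with full support are easy to implement comes from virtual implementation \cite{Matsushima,AS}. What we add is that full support can be had at no cost in distortion, except in elections that are easy to handle directly.

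\section{Preliminaries}

An election has a set $V$ of $n$ voters and a set $C$ of $m$ candidates. A \emph{lottery} is a probability vector $\w\in\Delta(C)$, and we identify a candidate with the lottery that always selects him. For a function $g:C\to\mathbb{R}$, we write $g(\w)=\sum_c w_c\,g(c)$.

\subsection{Lottery Ballots and Metric Distortion}\label{sec:model}

By a \emph{metric}, we mean a pseudo-metric $d$ on $V\cup C$. The cost of a lottery $\w$ to voter $v$ is her expected distance $d(v,\w)$, and its \emph{social cost} is $\cost(\w,d)=\sum_v d(v,\w)$.

A voter's ordering of lotteries determines $d(v,\cdot)$ up to an additive constant and a positive factor. We represent this ordering by her \emph{lottery ballot}
\[
\kappa_v(c)=\frac{d(v,c)-\min_{c'}d(v,c')}{\max_{c'}d(v,c')-\min_{c'}d(v,c')},
\]
with $\kappa_v\equiv0$ if the denominator vanishes. A ballot is therefore a function on $C$ that either has minimum 0 and maximum 1, or is identically 0. A candidate $c$ is a \emph{top choice} on the ballot if $\kappa_v(c)=0$. A \emph{profile} $\kappa=(\kappa_v)_{v\in V}$ consists of one ballot per voter.

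A metric $d$ is \emph{consistent} with $\kappa$ if for every voter $v$, there are $\mu\in\mathbb{R}$ and $\sigma\ge0$ such that
\[
d(v,c)=\mu+\sigma\,\kappa_v(c)\qquad\text{for all }c\in C.
\]
Both $\mu$ and $\sigma$ may depend on the voter. Allowing $\sigma=0$ only strengthens our upper bounds, and our lower bounds do not use it. The set $\dom(\kappa)$ of consistent metrics is a polyhedral cone.

A \emph{voting rule} $f$ maps profiles to lotteries. Its \emph{distortion} is the smallest $\lambda$ such that $\cost(f(\kappa),d)\le\lambda\min_c\cost(c,d)$ for all profiles $\kappa$ and all $d\in\dom(\kappa)$.

The standard lower bounds \cite{ABEPS,AP} carry over. Place two candidates at the points $0$ and $2$ of a line, and let $\gamma>0$ be small. In one metric, half of the voters are at $0$ and the rest are at $1+\gamma$. In another, the first half are at $1-\gamma$ and the rest are at $2$. Both metrics produce the same ballots. Each candidate has cost $\frac n2(1+\gamma)$ in one metric and $\frac n2(3-\gamma)$ in the other. Letting $\gamma\to0$ shows that every randomized rule has distortion at least 2, and every deterministic rule has distortion at least 3.

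\subsection{Families of Metrics}

Fix a profile $\kappa$. Our goal is a lottery $\w$ with
\begin{equation}\label{eq:goal}
\cost(\w,d)\le2\,\cost(a,d)\qquad\text{for all }d\in\dom(\kappa)\text{ and }a\in C.
\end{equation}
A \emph{family} assigns a metric $d_a\in\dom(\kappa)$, possibly zero, to each candidate $a$. One should think of $d_a$ as a scenario in which $a$ is the benchmark. The following lemma lets us choose the lottery after seeing the family.

\begin{lemma}\label{lem:minimax}
Suppose that for every family $(d_a)_{a\in C}$, some lottery $\w$ satisfies
\[
\sum_a\cost(\w,d_a)\le2\sum_a\cost(a,d_a).
\]
Then some lottery satisfies \eqref{eq:goal}.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_N$ generate the cone $\dom(\kappa)$. Define a matrix $M$ with rows $(i,a)$, columns $c\in C$, and entries $M_{(i,a),c}=\cost(c,g_i)-2\,\cost(a,g_i)$. Condition \eqref{eq:goal} says that $M\w\le\mathbf 0$. Any distribution $\mathbf y$ over rows defines a family $d_a=\sum_i y_{(i,a)}\,g_i$, so by assumption there is a lottery $\w$ with $\mathbf y^{\mathsf T}M\w\le0$. The minimax theorem now gives a lottery with $M\w\le\mathbf 0$.
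\end{proof}

\section{Optimal Distortion via \name}\label{sec:main}

The rule \name{} returns a lottery satisfying the linear constraints \eqref{eq:goal}. We must show that one always exists. By Lemma~\ref{lem:minimax}, it suffices to respond to a given family, which we do with Algorithm~\ref{alg:inv}.

\begin{algorithm}[h]
\caption{\inv}\label{alg:inv}
\textbf{Input:} A family $(d_a)_{a\in C}$\\
\textbf{Output:} A lottery $\w\in\Delta(C)$
\smallskip\hrule\smallskip
\begin{algorithmic}[1]
\State \textbf{let} $D_a=\max_{c\in C} d_a(a,c)$ for each $a\in C$
\State \textbf{let} $x(c)=\sum_{a\in C} d_a(a,c)$ for each $c\in C$
\If{$x(c)=0$ for some $c$} \textbf{return} $c$ \EndIf
\State \textbf{return} the lottery $\w$ with $w_a$ proportional to $D_a/x(a)$
\end{algorithmic}
\end{algorithm}

This lottery has the required property for each voter separately.

\begin{lemma}\label{lem:key}
For every family and every voter $v$, the output $\w$ of \inv{} satisfies
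\[
\sum_a d_a(v,\w)\le2\sum_a d_a(v,a).
\]
\end{lemma}

\begin{proof}
If $x(c)=0$, then $d_a(v,c)=d_a(v,a)$ for all $a$, and the claim is immediate. So assume that $x(c)>0$ for all $c$. Scale all metrics by a common factor so that $\sum_a D_a=1$. Define
\[
r_a=d_a(v,a),\qquad T=2\sum_a r_a,\qquad \ell(c)=\sum_a\bigl(d_a(v,c)-r_a\bigr).
\]
The claim is that $\ell(\w)\le T/2$. By the definition of $\w$, this is equivalent to
\begin{equation}\label{eq:target}
\sum_a D_aF_a\le0,\qquad\text{where }F_a=\frac{\ell(a)-T/2}{x(a)}.
\end{equation}

We begin with three observations. First, the triangle inequality gives $d_a(v,c)-r_a\le d_a(a,c)\le d_a(v,c)+r_a$. Summing over $a$, we obtain
\begin{equation}\label{eq:sandwich}
\ell(c)\le x(c)\le\ell(c)+T\qquad\text{for all }c.
\end{equation}
A top choice $c$ of $v$ has $\ell(c)\le0<x(c)$, so $T>0$.

Second, let $b$ be a candidate maximizing $\kappa_v$. In each metric of the family, $b$ is a farthest candidate from $v$. Let $U_a=d_a(v,b)-r_a$ and $U=\sum_a U_a$, so that $U=\ell(b)=\max_c\ell(c)$. We have $0\le U_a\le d_a(a,b)\le D_a$. Some candidate is at distance $D_a$ from $a$ under $d_a$, so $d_a(v,b)\ge D_a-r_a$. Thus
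\begin{equation}\label{eq:range}
0\le D_a-U_a\le2r_a\quad\text{for all }a,\qquad\text{and hence}\qquad0\le1-U\le T.
\end{equation}

Third, by consistency, there are scales $\sigma_a\ge0$ with $d_a(v,c)-r_a=\sigma_a(\kappa_v(c)-\kappa_v(a))$. Substituting, and symmetrizing in $a$ and $a'$, gives
\begin{equation}\label{eq:square}
\begin{aligned}
\sum_a U_a\,\ell(a)
&=\sum_{a,a'}\sigma_a\sigma_{a'}\bigl(\kappa_v(b)-\kappa_v(a)\bigr)\bigl(\kappa_v(a)-\kappa_v(a')\bigr)\\
&=-\frac12\sum_{a,a'}\sigma_a\sigma_{a'}\bigl(\kappa_v(a)-\kappa_v(a')\bigr)^2\;\le\;0.
\end{aligned}
\end{equation}

If $U\le T/2$, then every $F_a\le0$, and \eqref{eq:target} holds. Assume therefore that $U>T/2$. We bound $F_a$ in two ways:
\begin{align}
F_a&\le\frac{3\,\ell(a)}{2T}-\frac12,\label{eq:A}\\
F_a&\le1-\frac{T}{2U}.\label{eq:B}
\end{align}
Write $\ell=\ell(a)$ and $x=x(a)$. After multiplication by $2Tx>0$, inequality \eqref{eq:A} reads
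\[
x(3\ell-T)-2T\ell+T^2\ge0.
\]
The left-hand side is affine in $x$. It equals $3(\ell-T/2)^2+T^2/4>0$ at $x=\ell$, and it equals $3\ell^2\ge0$ at $x=\ell+T$. So \eqref{eq:A} follows from \eqref{eq:sandwich}. For \eqref{eq:B}, the right-hand side is positive, so we may assume that $\ell>T/2$. Then $x\ge\ell$ gives $F_a\le1-T/(2\ell)\le1-T/(2U)$.

Now split each weight $D_a$ into the non-negative parts $U_a$ and $D_a-U_a$. Apply \eqref{eq:A} to the first part and \eqref{eq:B} to the second. Using \eqref{eq:square} and then $T\ge1-U$, we get
\begin{equation}\label{eq:chain}
\begin{aligned}
\sum_a D_aF_a
&\le\frac{3}{2T}\sum_a U_a\,\ell(a)-\frac U2+(1-U)\Bigl(1-\frac{T}{2U}\Bigr)\\
&\le-\frac U2+(1-U)\Bigl(1-\frac{1-U}{2U}\Bigr)
\;=\;-\frac{(2U-1)^2}{2U}\;\le\;0.
\end{aligned}
\end{equation}
This proves \eqref{eq:target}.
\end{proof}

\begin{theorem}\label{thm:main}
\name{} is well-defined and has distortion 2, which is optimal. For rational ballots, it can be computed in polynomial time.
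\end{theorem}

\begin{proof}
Summing Lemma~\ref{lem:key} over the voters verifies the hypothesis of Lemma~\ref{lem:minimax}. Hence \eqref{eq:goal} is feasible. The matching lower bound was given in Section~\ref{sec:model}.

To test a lottery $\w$ against \eqref{eq:goal}, maximize $\cost(\w,d)-2\,\cost(a,d)$, for each $a$, over consistent metrics with all distances at most 1. These are linear programs of polynomial size, and an optimal vertex of positive value is a violated constraint. With this separation oracle, the ellipsoid method finds a feasible lottery in polynomial time \cite{GLS}.
\end{proof}

Every step of the proof except \eqref{eq:square} would also be valid for ranked ballots. That one inequality is what lottery ballots provide.

\section{Distortion 3 Without Randomness via \range}\label{sec:range}

The proof above rests on the fact that voters near the optimum have comparable ranges of costs, even though they cannot report these ranges. The same fact shows that a classical rule is optimal among deterministic ones. \range{} elects a candidate $c$ minimizing $\sum_v\kappa_v(c)$.

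\begin{theorem}\label{thm:range}
With lottery ballots, \range{} has distortion 3.
\end{theorem}

\begin{proof}
Let $c$ be the winner, let $c^*$ be optimal, and let $D=\max_{c'}d(c^*,c')$. Consider a voter $v$, and let $r_v=d(v,c^*)$. Her largest distance to a candidate lies in $[D-r_v,D+r_v]$, and her smallest lies in $[0,r_v]$. Their difference $\sigma_v$ therefore satisfies $|\sigma_v-D|\le2r_v$. Let $y_v=\kappa_v(c)-\kappa_v(c^*)\in[-1,1]$. Since $\sum_v y_v\le0$,
\[
\cost(c,d)-\cost(c^*,d)=\sum_v\sigma_vy_v\le\sum_v(\sigma_v-D)\,y_v\le2\,\cost(c^*,d).\qedhere
\]
\end{proof}

\section{Distortion $2+\epsilon$ with Finite Ballots via \veto}\label{sec:finite}

Rounding the ballots directly is unsafe, because one very distant candidate can squeeze all the relevant ones into a single grade. We therefore first remove distant candidates, using only rankings. A ranking $\succ_v$ is sincere if $c\succ_v c'$ implies $d(v,c)\le d(v,c')$. We use the main theorem of \cite{KK}: given sincere rankings, \veto{} returns a candidate whose social cost is at most three times the optimum.

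Given $\epsilon\in(0,1]$, let $\eta=\epsilon/9$ and $K=\lceil648/\epsilon^2\rceil$. Our protocol has three steps.
\begin{enumerate}
\item Collect the rankings, and let $a$ be the winner of \veto. The \emph{shortlist} $C'$ consists of $a$ and every candidate whom at least $\eta n$ voters rank above $a$.
\item For each voter and each $c\in C'$, use binary search to find the smallest $i\in\{0,\dots,K\}$ such that she likes $c$ at least as much as the following lottery: her worst member of $C'$ with probability $i/K$, and her best member otherwise. Record $i/K$ as her grade for $c$.
\item Run \name{} on $C'$, using the grades as ballots.
\end{enumerate}
The grades are the voters' lottery ballots over $C'$, rounded up to multiples of $1/K$. Each takes $\lceil\log_2(K+1)\rceil$ questions.

\begin{theorem}\label{thm:finite}
This protocol has distortion at most $2+\epsilon$.
\end{theorem}

\begin{proof}
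Let $c^*$ be optimal, and write $\OPT=\cost(c^*,d)$.

First, $C'$ contains a candidate $c'$ with $\cost(c',d)\le\frac{1+\eta}{1-\eta}\OPT$. This is clear if $c^*\in C'$. Otherwise, more than $(1-\eta)n$ voters rank $a$ above $c^*$. Each of them has $d(a,c^*)\le2d(v,c^*)$, so $d(a,c^*)\le2\,\OPT/((1-\eta)n)$. Only the remaining voters can be farther from $a$ than from $c^*$, so
\[
\cost(a,d)\le\OPT+\eta n\,d(a,c^*)\le\frac{1+\eta}{1-\eta}\,\OPT.
\]

Second, the shortlist has small diameter. If $c\in C'\setminus\{a\}$, then at least $\eta n$ voters have $d(a,c)\le2d(v,a)$. Hence $d(a,c)\le2\,\cost(a,d)/(\eta n)\le6\,\OPT/(\eta n)$. A voter's distances to members of $C'$ thus differ by at most $12\,\OPT/(\eta n)$.

Let $\delta=12\,\OPT/(\eta nK)$. Map each voter's grades back to her original scale, and add $\delta/2$. This gives numbers $d'(v,c)$, for $v\in V$ and $c\in C'$, that are a non-decreasing affine function of her grades and satisfy
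\[
d(v,c)+\delta/2\le d'(v,c)\le d(v,c)+3\delta/2.
\]
Use them as edge lengths in the complete bipartite graph between $V$ and $C'$. An indirect path from $v$ to $c$ has at least three edges, so its length is at least $d(v,c)+3\delta/2\ge d'(v,c)$. Shortest paths therefore extend $d'$ to a metric consistent with the grades. By Theorem~\ref{thm:main}, the output $\w$ satisfies
\[
\cost(\w,d)\le\cost(\w,d')\le2\,\cost(c',d')\le\Bigl(2\cdot\frac{1+\eta}{1-\eta}+\frac{36}{\eta K}\Bigr)\OPT\le(2+\epsilon)\,\OPT.\qedhere
\]
\end{proof}

For example, with $\epsilon=0.1$, sixteen questions per candidate already beat the lower bound of 2.1126 for ranked rules.

\section{The Optimal Price of Anarchy}\label{sec:strategic}

A \emph{mechanism} gives each voter a set of messages, and maps each tuple of messages to a lottery. Together with a metric $d$, it defines a game in which each voter $v$ minimizes her expected distance to the winner. The mechanism does not know $d$.

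The two metrics in Section~\ref{sec:model} give every voter the same preferences over lotteries, so the resulting games have the same equilibria. Any one of these equilibria has distortion at least $2/(1+\gamma)$ under one of the two metrics. Hence no mechanism that always has an equilibrium can guarantee less than 2 in all equilibria. We now match this bound.

\begin{theorem}\label{thm:nash}
For $n\ge3$, there is a mechanism with the following property. For every metric $d$, the game has a pure Nash equilibrium, and every pure or mixed Nash equilibrium has expected social cost at most $2\min_c\cost(c,d)$.
\end{theorem}

We need a strengthening of Theorem~\ref{thm:main}. Call a profile \emph{polarized}, with \emph{poles} $a$ and $a'$, in either of two cases:
\begin{itemize}
\item[--] $a=a'$ is a top choice on every ballot; or
\item[--] the voters can be split into two equal halves, with $a$ a top choice on every ballot in the first half, and $a'$ on every ballot in the second.
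\end{itemize}

\begin{lemma}\label{lem:support}
If a profile is not polarized, then some lottery that gives every candidate positive probability satisfies \eqref{eq:goal}.
\end{lemma}

The proof examines when Lemma~\ref{lem:key} is tight, and is given in the appendix.

For a polarized profile $\theta$, let $f(\theta)$ be a fair coin between its poles. For any other profile, let $f(\theta)$ be a lottery from Lemma~\ref{lem:support}. Let
\[
L_v(\theta)=\{\q\in\Delta(C)\mid\theta_v(\q)\ge\theta_v(f(\theta))\}
\]
be the set of lotteries that, according to $\theta$, voter $v$ does not strictly prefer to $f(\theta)$.

Following Maskin \cite{Maskin}, each voter sends an entire profile and a non-negative integer. The outcome is determined as follows.\footnote{For fixed integers, all choices in this construction are from non-empty semialgebraic sets. We make them by fixed semialgebraic rules, so the outcome is a measurable function of the messages.}
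\begin{enumerate}
\item If all voters send the same message $(\theta,0)$, the outcome is $f(\theta)$.
\item If all voters but $v$ send $(\theta,0)$, and $v$ sends a different message $(\theta',k)$, the outcome is a lottery minimizing $\theta'_v$ over $L_v(\theta)$.
\item Otherwise, let $v$ be a voter who sent the largest integer, and let $\theta'$ be the profile she sent. The outcome is a top choice of $\theta'_v$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:nash}]
Let $\kappa$ be the true profile, and let $c^*$ be optimal. If everyone sends $(\kappa,0)$, a deviating voter $v$ obtains a lottery in $L_v(\kappa)$, which does not help her. So a pure equilibrium exists.

Next, suppose that $v$ sends $(\kappa,k)$, where $k$ exceeds all the other voters' integers. If the others all send the same message $(\theta,0)$, she obtains her best lottery in $L_v(\theta)$, and this set contains every outcome she can reach. Otherwise, case 3 applies, and she obtains a nearest candidate. Either way, her message is a best response.

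This reduces mixed equilibria to pure ones. As $k\to\infty$, the message $(\kappa,k)$ is a best response to the others' realized messages with probability tending to 1. Costs are bounded, so in a mixed equilibrium, the realized message of each voter must be such a best response with probability 1. The realized tuple of messages is therefore almost surely a pure equilibrium. It remains to bound the cost of the outcome $\w$ of a pure equilibrium.

Suppose that case 2 or 3 applies. Because $n\ge3$, every voter except at most one, say $u$, faces messages that are not all equal to a single $(\theta,0)$. Each such voter could obtain a nearest candidate, so every $c$ in the support of $\w$ is a nearest candidate for all $v\ne u$. Thus $d(c,c^*)\le2d(v,c^*)$ for all $v\ne u$. Averaging over these voters gives
\[
\cost(c,d)\le\cost(c^*,d)+d(c,c^*)\le\Bigl(1+\frac{2}{n-1}\Bigr)\cost(c^*,d)\le2\,\cost(c^*,d).
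\]

Now suppose that case 1 applies, so $\w=f(\theta)$. For each voter $v$, the lottery $\w$ minimizes $d(v,\cdot)$ over $L_v(\theta)$. By linear programming duality, there are $\mu\in\mathbb R$ and $\sigma\ge0$, depending on $v$, such that
\begin{equation}\label{eq:dual}
d(v,c)\ge\mu+\sigma\,\theta_v(c)\quad\text{for all }c,\qquad\text{with equality whenever }w_c>0.
\end{equation}
If $\theta$ is not polarized, then $\w$ has full support. So \eqref{eq:dual} says that $d\in\dom(\theta)$, and the bound follows from \eqref{eq:goal}.

If $\theta$ is polarized, then \eqref{eq:dual} shows that each voter's pole really is a nearest candidate for her. If the poles coincide, $\w$ is optimal. Otherwise, pair each voter $v$ with pole $a$ with a distinct voter $v'$ with pole $a'$. Let $r=d(v,c^*)$ and $r'=d(v',c^*)$. Then
\[
d(v,a)\le r,\qquad d(v',a')\le r',\qquad d(v,a')\le r+2r',\qquad d(v',a)\le r'+2r.
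\]
The fair coin therefore costs this pair at most $2(r+r')$. Summing over the pairs completes the proof.
\end{proof}

\section{Conclusion and Future Work}

When ballots order the outcomes that a rule can produce, the optimal metric distortion is 3 for deterministic rules and 2 for randomized ones. In both cases, the worst election has only two candidates. The randomized bound can be approached with finite ballots, and can be attained exactly with strategic voters.

The optimal distortion for ranked ballots remains between 2.1126 and 2.1248. Our proof isolates \eqref{eq:square} as the step that rankings fail to support. It would be interesting to know how little extra information restores distortion 2, and in particular whether one question per voter is enough.

Although \inv{} is explicit, \name{} needs a linear program. We do not know a rule with distortion 2 that is as easy to describe as \veto.

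Finally, Theorem~\ref{thm:nash} determines what is possible in equilibrium, but its mechanism is not practical. It uses unbounded messages, and Nash equilibrium presumes that voters know one another's preferences. Can a natural mechanism achieve distortion 2? Can any mechanism do so when preferences are private?

\appendix
\section{Proof of Lemma~\ref{lem:support}}

Suppose that no lottery with full support satisfies \eqref{eq:goal}. We show that the profile is polarized.

Let $M$ be the matrix from the proof of Lemma~\ref{lem:minimax}. The system $M\mathbf z\le\mathbf 0$, $\mathbf z\ge\mathbf 1$ is infeasible. By Farkas' lemma, there is $\mathbf y\ge\mathbf 0$ such that $\mathbf y^{\mathsf T}M$ is non-negative and non-zero. The corresponding family satisfies
\begin{equation}\label{eq:tight}
\sum_a\cost(c,d_a)\ge2\sum_a\cost(a,d_a)\qquad\text{for all }c,
\end{equation}
with strict inequality for at least one candidate $c'$. We use the notation of Algorithm~\ref{alg:inv} and of the proof of Lemma~\ref{lem:key}.

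\paragraph{Case 1: $x(c)=0$ for some $c$.}
Then $\cost(c,d_a)=\cost(a,d_a)$ for all $a$, so both sides of \eqref{eq:tight} vanish at $c$. In the consistent metric $\bar d=\sum_a d_a$, every voter is therefore at distance 0 from $c$. The strict inequality at $c'$ gives $\bar d(c,c')>0$, so every voter has positive scale in $\bar d$. Hence $c$ is a top choice on every ballot, and the profile is polarized.

\paragraph{Case 2: $x(c)>0$ for all $c$.}
Scale the family so that $\sum_a D_a=1$, and let $S=\{a\mid D_a>0\}$. Averaging \eqref{eq:tight} over the output of \inv{} shows that Lemma~\ref{lem:key} holds with equality for every voter. Fix a voter $v$.

If $U\le T/2$, equality in \eqref{eq:target} forces $\ell(a)=T/2$ for all $a\in S$, and hence $U=T/2$. Since $U_a=0$ outside $S$, we would get $\sum_a U_a\,\ell(a)=UT/2>0$, contradicting \eqref{eq:square}. So $U>T/2$, and every step of \eqref{eq:chain} is an equality. This has four consequences.
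\begin{itemize}
\item[--] We have $U=1/2$ and $T=1-U=1/2$.
\item[--] Since $T=1-U$, the termwise bounds in \eqref{eq:range} are tight: $2r_a=D_a-U_a$ for all $a$.
\item[--] If $U_a>0$, then \eqref{eq:A} is tight. By its proof, this requires $\ell(a)=0$.
\item[--] If $U_a<D_a$, then \eqref{eq:B} is tight. By its proof, this requires $\ell(a)=U=1/2$.
\end{itemize}
The last two conclusions exclude each other, so every $a\in S$ has either $U_a=D_a$ or $U_a=0$. Let $N_v$ be the set of candidates in $S$ of the first kind. Then $\sum_{a\in N_v}D_a=U=1/2$.

For $a\in N_v$, we have $r_a=0$, so $d_a(v,\cdot)=d_a(a,\cdot)$. It follows that $\kappa_v=d_a(a,\cdot)/D_a$, and in particular $\kappa_v(a)=0$. For $a\in S\setminus N_v$, we have $\ell(a)=1/2$, whereas $\ell=0$ at top choices of $v$, because $\ell$ is a function of $\kappa_v$ and vanishes on $N_v$. Hence
\[
N_v=\{a\in S\mid\kappa_v(a)=0\}.
\]
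If $N_v$ and $N_{v'}$ share a candidate $a$, then both voters have the ballot $d_a(a,\cdot)/D_a$, and so $N_v=N_{v'}$. Distinct sets $N_v$ are therefore disjoint. Each has weight $1/2$, so there are at most two of them. They divide the voters into at most two classes.

Finally, take any voter $v$ and any $a\in N_v$. Inequality \eqref{eq:tight}, applied to the candidate $a$, says that the sum of $\ell(a)$ over all voters is at least the sum of $T/2$, which is $n/4$. Voters in the class of $v$ contribute 0, and all others contribute $1/2$. So at least $n/2$ voters lie outside the class of $v$. As $v$ was arbitrary, there are two classes, each of size $n/2$. The voters in each class share a top choice, so the profile is polarized. \qed

\end{document}
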